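\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\La}{\underline{\Lambda}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PFC}{\widetilde{PFC}}
\newcommand{\PFH}{\widetilde{PFH}}
\newcommand{\tCF}{\widetilde{CF}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}

\title{Closed-open morphisms on periodic Floer homology
via pinned Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\small
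\maketitle

\begin{abstract}
We give a short proof of G. Chen's theorem that there is a unit-preserving
closed-open morphism from periodic Floer homology (PFH) to quantitative
Heegaard Floer homology, and that it bounds the link spectral invariants by
the PFH spectral invariants. After a $C^0$-small change, any Hamiltonian
generates a slow rotation near finitely many chosen points. Positivity of
intersections then shows that the unit goes to the unit. Invariance follows
because the unit generates PFH as a module.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $(\Sigma,\omega)$ be a closed connected surface of genus $g$ and area one.
A function $H:S^1\times\Sigma\to\R$ determines a vector field $X_H$ by
$\omega(X_H,\cdot)=d_\Sigma H$, with flow $\varphi^t_H$ and time-one map
$\varphi_H$. We consider its \textbf{periodic Floer homology} \cite{H1,HT1} and,
for a link $\La\subset\Sigma$ with $d$ components, its \textbf{quantitative
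Heegaard Floer homology} \cite{CHMSS}. Each theory has a unit and a family of
spectral invariants. Chen \cite{C1} constructed a \textbf{closed-open morphism}
from the first theory to the second, and obtained the estimate
\[
c^{link}_{\La}(H,\mathbf 1_{\La})\le c^{pfh}_d(H,\mathfrak e).
\]
Our aim is a simpler proof of his theorem, for the same surfaces and links and
for all homology classes.

Counting curves gives a closed-open chain map for each generic $H$. The
difficulty is to compare these maps for different $H$. The PFH continuation maps
come from Seiberg--Witten theory, so they cannot be glued to a count of curves.
We avoid this gluing by two observations.
\begin{enumerate}
\item Spectral invariants are $C^0$-continuous in $H$. We may therefore assume
that the flow is a slow rational rotation near finitely many points, one of them
on each circle of $\La$. Linking numbers with the nearby long orbits filter all
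the complexes. In this filtration the image of the unit is decided by a single
constant curve, however large $H$ is.
\item The unit generates PFH under the $U$-map, the action of $H_1(\Sigma)$ and
the Novikov variable. Two module homomorphisms that agree on the unit are
therefore equal.
\end{enumerate}

\paragraph{Comparison with earlier work}
In \cite{C1} invariance is proved first and the unit is computed afterwards; the
sequel \cite{C3} uses the same method. That route needs normal forms for all
short elliptic orbits, a second definition of the PFH cobordism maps by counting
curves, and the theorem that the two definitions agree (Theorems 2 and 3 of
\cite{C2}). It also needs homotopies and neck stretchings of closed-open
cobordisms, obstruction gluing in families, the $J_0$ index, and refined axioms
for Seiberg--Witten chain homotopies and trivial cylinders. We use none of these,
and no statement proved in \cite{C1}. In exchange we use the $U$-map. The
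foundational results that we quote are listed as \ref{F1}--\ref{F5}. Among them
is the Hutchings--Taubes gluing theorem, which we need only for a fixed almost
complex structure.

The curve count in Section \ref{sec:co} is Chen's, after Albers \cite{A} and
Colin--Ghiggini--Honda \cite{CGH}. So are the remarks that these curves are
simple and that bubbles cost index two. Chen also uses long orbits as barriers,
near the minima of a small Morse function. Our point is that barriers can be
inserted into an arbitrary Hamiltonian, and on the link itself. Filtrations by
linking numbers appear in the work of Hutchings \cite{H4} and Connery-Grigg
\cite{CG}. On the open side ours is the base point filtration of
Ozsv\'ath--Szab\'o \cite{OS2}. The PFH of a small Morse function is known
(compare \cite{EH}), and the compatibility of $U$ with open-closed morphisms
appears in \cite{C3}. We draw the cobordism with a slit, in the manner of
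\cite{AS}.

\paragraph{Coefficients}
We work over $\mathbb F=\mathbb Z/2$.

\subsection{Twisted periodic Floer homology}

We trivialize the mapping torus of $\varphi_H$ as $Y=S^1_t\times\Sigma$, with the
form $\omega_H=\omega+dH\wedge dt$ and the vector field $\partial_t+X_H$. Fix
$d=g+k$ with $k\ge1$, and distinct points $y_1,\dots,y_d\in\Sigma$. Write $\by$
for the cycle $S^1\times\{y_1,\dots,y_d\}$. Assume that the orbits of period at
most $d$ are nondegenerate.

An \textbf{anchored orbit set} is a pair $\ba=(\alpha,Z)$. Here $\alpha$ is an
orbit set of total period $d$, and $Z$ is a relative homology class with
$\partial Z=\alpha-\by$, taken modulo the \textbf{tori} $S^1\times\ell$, where
$\ell$ is a loop in $\Sigma$. It is a \textbf{generator} if its hyperbolic orbits
have multiplicity one. Its \textbf{action} is
\begin{equation}\label{action}
\mathcal A_H(\ba)=\int_Z\omega_H+\sum_{i=1}^d\int_0^1H_t(y_i)\,dt .
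\end{equation}
Its \textbf{degree} is $\gr\ba=c_\tau(Z)+Q_\tau(Z)+CZ^I_\tau(\alpha)-d$ in the
notation of \cite{H3}, with $\tau$ constant along $\by$. A holomorphic current
goes \textbf{from $\ba$ to $\bb=(\beta,Z')$} if it has positive ends at $\alpha$,
negative ends at $\beta$, and class $Z-Z'$. Its ECH index is then
$I=\gr\ba-\gr\bb$.

A generic loop $j_t$ of complex structures on $\Sigma$ defines an almost complex
structure on $\R_s\times Y$ by $J|_{T\Sigma}=j_t$ and
$J\partial_s=\partial_t+X_H$. The generators span a complex $\PFC(H)$, whose
differential counts currents with $I=1$ modulo translation. The chain map $q$
subtracts $[\Sigma]$ from $Z$. It lowers the action by $1$ and the degree by
$2(k+1)$. The chain map $U$ counts currents with $I=2$ whose projections to $Y$
pass through a generic point $p$. We need the following facts.

\begin{enumerate}[label=\textbf{F.\arabic*},series=facts]
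\item\label{F1}
(\cite{H1}; Proposition 3.7 of \cite{H3}; Section 2.5 of \cite{HT2}.)
A current without fiber components has $I\ge0$, with equality only for trivial
cylinders. It has $I\ge2$ if it passes through $p$. If $I=1$, or if $I=2$ and it
passes through $p$, then it consists of trivial cylinders and one connected
embedded curve $C$. This curve has $\ind C=I(C)=I$ and satisfies the partition
conditions. Branched covers of trivial cylinders (\textbf{connectors}) have
$\ind\ge0$. A connector of index zero whose positive ends satisfy the partition
conditions is unbranched \cite{HT1}.

\item\label{F2}
(\cite{LT}; Theorem 1 of \cite{C2}; Section 3 of \cite{EH}.)
There are functorial continuation isomorphisms
$\mathfrak I_{H,G}:\PFH(H)\to\PFH(G)$ that commute with $q$ and $U$. Let $H_s$
interpolate linearly from $G$ at $-\infty$ to $H$ at $+\infty$, and define $J$ as
above from $H_s$ and an interpolating family $j_{s,t}$. Then
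$\mathfrak I_{H,G}$ is induced by a chain map $\psi$ of degree zero such that
$\langle\psi\ba,\bb\rangle\ne0$ only if there is a broken $J$-holomorphic current
from $\ba$ to $\bb$. In particular $\psi$ raises the action by at most
$d\max|H-G|$. It is a chain map \textbf{class by class}, meaning that it is
already defined, and a chain map, before we divide by the tori.
\end{enumerate}

The continuation maps give isomorphisms $\mathfrak j_H$ from $\PFH(H)$ to a
single group $\PFH(\Sigma,d)$. The \textbf{PFH spectral invariant}
$c_d^{pfh}(H,\sigma)$ is the infimum of the $L$ for which
$\mathfrak j_H^{-1}\sigma$ is represented by generators of action less than $L$.
The \textbf{unit} $\mathfrak e$ is the class of the sum of all orbit sets
supported on the local maxima of a small Morse function; see Proposition
\ref{cyclic}.

\subsection{Quantitative Heegaard Floer homology}

Let $\eta\ge0$. As in \cite{C1}, a union $\La$ of disjoint circles
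$\Lambda_1,\dots,\Lambda_d$ is \textbf{$\eta$-admissible} if the following hold.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item The circles $\Lambda_1,\dots,\Lambda_k$ bound disjoint disks
$B_1,\dots,B_k$. The other $g$ circles lie one in each handle, and the remaining
region $B_{k+1}$ of $\Sigma\setminus\La$ is planar.
\item\label{A2} The disks have a common area $\lambda$, and
$\lambda=\int_{B_{k+1}}\omega+2\eta(d+g-1)$.
\end{enumerate}

Let $CF(H)$ be the Floer complex of the tori $\Sym^d\varphi_H(\La)$ and
$\Sym^d\La$ in $\Sym^d\Sigma$, and let $HF(H)$ be its homology \cite{CHMSS,MT}.
We describe its generators inside $Y$. Take $y_i\in\Lambda_i$ and place $\La$ in
the fiber $t=0$. Through the map
$(t,x)\mapsto(t,\varphi_H(\varphi_H^t)^{-1}x)$, an intersection point of the tori
corresponds to a set $\bx$ of $d$ time-one chords, with one starting and one
ending on each $\Lambda_i$. A capping determines a class $Z$ with boundary
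$\bx-\by$ modulo $\La$, which we again take modulo tori.

These classes form an affine space over
$H_2(\Sigma,\La)=\bigoplus_{j=1}^{k+1}\mathbb Z[B_j]$. Adding $[B_j]$ raises the
Maslov degree by $2$ \cite{OS2}. The action is \eqref{action} plus $\eta$ times
the intersection number with the diagonal, and by \ref{A2} adding $[B_j]$ raises
it by $\lambda$. The generators of $CF(H)$ are the pairs $(\bx,Z)$, where two
cappings of $\bx$ are identified if they have the same degree.

Continuation maps $\mathbb I_{H,G}$ give isomorphisms $\mathbf j_H$ from $HF(H)$
to a single group $HF(\Sym^d\La)$, which is nonzero \cite{CHMSS,MT,OS2}. The
\textbf{link spectral invariants} $c^{link}_{\La}(H,a)$ are defined as for PFH.
The \textbf{unit} $\mathbf 1_{\La}\neq0$ is the image of the fundamental class of
the torus, and $c^{link}_{\La}(0,\mathbf 1_{\La})=0$. Both kinds of spectral
invariants satisfy
\begin{equation}\label{lip}
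|c(H,\cdot)-c(G,\cdot)|\le d\max|H-G|,
\end{equation}
and they are extended to degenerate Hamiltonians by continuity.

\subsection{Statement of the main result}

\begin{thm}[Chen, Theorem 2 of \cite{C1}]\label{main}
Let $\La$ be an $\eta$-admissible link. For nondegenerate $H$ there are
homomorphisms $\CO(\La,H):\PFH(H)\to HF(H)$ with the following properties.
\begin{itemize}
\item (Invariance) The diagram
\[
\begin{CD}
\PFH(H) @>{\CO(\La,H)}>> HF(H)\\
@V{\mathfrak I_{H,G}}VV @VV{\mathbb I_{H,G}}V\\
\PFH(G) @>{\CO(\La,G)}>> HF(G)
\end{CD}
\]
commutes, so these maps define $\CO(\La):\PFH(\Sigma,d)\to HF(\Sym^d\La)$.
\item (Non-vanishing) $\CO(\La)(\mathfrak e)=\mathbf 1_{\La}\ne0$.
\item (Decreasing spectral invariants) If $\eta=0$ and
$\CO(\La)(\sigma)=a\neq0$, then $c^{link}_{\La}(H,a)\le c^{pfh}_d(H,\sigma)$ for
every $H$. In particular,
$c^{link}_{\La}(H,\mathbf 1_{\La})\le c^{pfh}_d(H,\mathfrak e)$.
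\end{itemize}
\end{thm}

\begin{remark}
In \cite{C1} the target is a cylindrical model of $HF(H)$, which is then
identified with $HF(H)$. We state the result for $HF(H)$ itself. Our chain map
takes values in the cylindrical complex, and the proof reads the same with
cylindrical continuation maps.
\end{remark}

\section{Pinned Hamiltonians}

\subsection{Definition and density}

Choose $z_j$ in the interior of $B_j$, and put
$P=\{y_1,\dots,y_d,z_1,\dots,z_{k+1}\}$. Take a Darboux coordinate
$w\in\mathbb C$ centered at each point of $P$, such that $\Lambda_i$ is the real
axis near $y_i$. Fix a Morse function $f_1$ on $\Sigma$ with these properties:
\begin{itemize}
\item up to constants, $f_1=-\pi|w|^2$ near each $y_i$ and $f_1=\pi|w|^2$ near
each $z_j$;
\item $f_1|_{\Lambda_i}$ is Morse with two critical points, and $y_i$ is the only
critical point of $f_1$ on $\Lambda_i$.
\end{itemize}
Fix a large \emph{even} integer $N>d$ and put $f=f_1/N$. Near each point of $P$,
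the map $\varphi_f$ is a rotation by $\pm2\pi/N$.

\begin{definition}
A Hamiltonian $H$ is \textbf{pinned} if
\begin{enumerate}
\item there are small round disks $D_v$ about the points $v\in P$ such that
$H_t-f$ is constant on each $D_v$, for every $t$;
\item the orbits of period at most $d$ are nondegenerate, the only ones that meet
$\La\subset Y$ are the $S^1\times\{y_i\}$, and $\varphi_H(\La)$ is transverse to
$\La$.
\end{enumerate}
\end{definition}

The function $f$ is pinned. When we compare finitely many pinned Hamiltonians, we
shrink the disks so that they serve for all of them.

\begin{lemma}\label{dense}
Every Hamiltonian is a uniform limit of pinned Hamiltonians.
\end{lemma}
\begin{proof}
Let $\rho:\Sigma\to\Sigma$ be a smooth map, $C^0$-close to the identity, that
collapses a neighborhood of each $v\in P$ to $v$. Then $f+(H_t-f)\circ\rho$ is
uniformly close to $H$ and satisfies the first condition. The disks $D_v$ are
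invariant, and every point of $D_v\setminus\{v\}$ has period $N>d$. Hence a
generic small perturbation, supported outside smaller disks, achieves the second
condition.
\end{proof}

\subsection{Holomorphic curves}\label{curves}

Let $H$ be pinned. Let $S$ be the cylinder $\R\times S^1$, the strip
$\R\times[0,1]$, or the \textbf{slit cylinder}, which is obtained by cutting
$\R\times S^1$ along $(-\infty,0]\times\{0\}$. We use $\sqrt{s+it}$ as a
coordinate at the tip of the slit. The slit cylinder is then a Riemann surface
with smooth boundary, one positive cylindrical end and one negative strip-like
end. In each case there is a map
\[
\pi_Y:S\times\Sigma\to Y,\qquad(\zeta,x)\mapsto(t(\zeta),x),
\]
which takes $\partial S\times\La$ into $\La$.

We use almost complex structures that restrict to a complex structure $j_\zeta$
on each fiber and make the horizontal lift $\xi\mapsto\xi+dt(\xi)X_H$ complex
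linear. Over the cylinder and the strip we take $j_\zeta=j_t$. Over the slit
cylinder, $j_\zeta$ is generic and equal to $j_t$ outside a compact set. The
projection to $S$ is then holomorphic, and $\pi_Y^*\omega_H$ is nonnegative on
holomorphic curves. For every periodic orbit $\gamma$, the \textbf{leaf}
$\pi_Y^{-1}(\gamma)$ is holomorphic.

When $\partial S\ne\emptyset$, a \textbf{curve over $S$} means a possibly
disconnected holomorphic curve in $S\times\Sigma$, asymptotic to orbits or chords
at the ends, with no component in a fiber. Its boundary must consist of one
section of $\partial S\times\Lambda_i\to\partial S$ for each $i$. Every component
covers $S$, and so has boundary. Hence the components are simple and distinct.
Relative homology classes are taken in $Y$, by means of $\pi_Y$.

Since the flow fixes each $z_j$, the tuple
$(\Sigma,\La,\varphi_H(\La),z_1,\dots,z_{k+1})$ is a balanced multi-pointed
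Heegaard diagram in the sense of \cite{OS2}. It is admissible because its
periodic domains have area zero. Thus the usual theory applies.

\begin{enumerate}[resume*=facts]
\item\label{F3}
(Sections 4 and 13 of \cite{L}; Sections 4--6 of \cite{OS2}; Section 7 of
\cite{OS1}.)
The pairs $(\bx,Z)$, with no further identification, span a complex $\tCF(H)$.
This is the complex $CF^\infty$ of the diagram in the Spin$^c$ structure of
$\by$, and $CF(H)$ is its quotient. Floer strips in $\Sym^d\Sigma$ correspond
tautologically to curves over the strip. The Maslov index equals the ECH index,
and it is positive except on trivial strips. If $G$ is also pinned, the
continuation map lifts to a homotopy equivalence $\tCF(H)\to\tCF(G)$, which is a
chain map class by class. Given finitely many points $w$ missed by the isotopy
$\varphi_{H_s}(\La)$, one can arrange that this map, its inverse and the
homotopies count only strips with multiplicities $n_w\ge0$.
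\end{enumerate}

We define $q$ and $U$ on $\tCF(H)$ and $CF(H)$ exactly as for PFH. Then $U$ is
the usual cap product with the divisor $\{pt\}+\Sym^{d-1}\Sigma$, so it commutes
with continuation maps on homology (see \cite{LZ}).

The constant orbits at the $y_i$, with $Z=0$, form a generator of $\PFC(H)$ of
degree zero. The constant chords form a generator of $\tCF(H)$, and we normalize
its degree to be zero. We denote both generators by $\by$.

\subsection{The linking filtration}

For each $v\in P$, choose an orbit $\gamma_v\subset S^1\times D_v$ of period $N$
that misses $\La$. Orbit sets of total period $d$ and chords are disjoint from
$S^1\times(D_v\setminus\{v\})$, and $\gamma_v$ has intersection number zero with
the tori. So for an anchored orbit set or set of chords $\ba$, with anchor $Z$,
we can define
\[
n_0(\ba)=\sum_{i=1}^d\gamma_{y_i}\cdot Z,\qquad
n_j(\ba)=\gamma_{z_j}\cdot Z\quad(1\le j\le k+1).
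\]
The sign is fixed by $\gamma_v\cdot[\Sigma]=N$.

These numbers do not depend on the choice of the $\gamma_v$. Indeed, the orbit
through $(0,w)$ is labelled by $w^N\neq0$. Because $N$ is even, it meets $\La$
exactly when $v$ is one of the $y_i$ and $w^N$ is a positive real number. The
allowed labels therefore form a connected set.

In either $\PFC(H)$ or $\tCF(H)$, let $\N$ be the span of the generators with
$n_0,\dots,n_{k+1}\le0$. Let $\epsilon(\xi)\in\mathbb F$ be the coefficient of
$\by$ in a chain $\xi$.

\begin{lemma}\label{barrier}
Let $C$ go from $\ba$ to $\bb$. Suppose that $C$ is a curve over the strip or the
slit cylinder, or a broken current as in \ref{F2} between pinned Hamiltonians.
\begin{enumerate}
\item We have $n_j(\bb)\le n_j(\ba)$ for $0\le j\le k+1$.
\item If $\bb=\by$ and $n_0(\ba)\le0$, then $\ba=\by$ and every level of $C$ is
the constant curve $S\times\{y_1,\dots,y_d\}$.
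\end{enumerate}
\end{lemma}
\begin{proof}
All the Hamiltonian vector fields involved equal $X_f$ on $D_v$. So the tube
$S\times D_v$ is foliated by holomorphic leaves. No component of $C$ lies in a
noncentral leaf, because of its asymptotics. Hence such a leaf meets $C$
positively. The difference $n_j(\ba)-n_j(\bb)$ counts these intersections, which
proves (1).

In case (2) this difference is zero for $j=0$. So $C$ misses the leaf of every
allowed choice of $\gamma_{y_i}$. These leaves are dense in $S\times D_{y_i}$.
Suppose that a component other than $S\times\{y_i\}$ enters the open tube. It
then has an isolated interior intersection with some leaf. This intersection is
positive, so the component meets all nearby leaves, a contradiction.

The lowest level has an end at each $y_i$, so it contains the $d$ constant
sections. It has no other components, because its degree over $S$ is $d$ and a
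fiber would enter the tubes. We repeat the argument for each higher level.
\end{proof}

Suppose that every nonzero coefficient of a linear map $\phi$ is accounted for by
some $C$ as in the lemma. Then
\begin{equation}\label{key}
\phi(\N)\subset\N,\qquad
\epsilon(\phi\xi)=\epsilon(\phi\by)\,\epsilon(\xi)\quad\text{for all }\xi\in\N .
\end{equation}

\section{Closed-open morphisms}\label{sec:co}

In this section $H$ is a fixed pinned Hamiltonian and $S$ is the slit cylinder.
We call curves over $S$ \textbf{closed-open curves}.

\subsection{Index and transversality}

We quote two results on curves with one closed and one open end.

\begin{enumerate}[resume*=facts]
\item\label{F4}
(Index inequality: Section 5.6 of \cite{CGH}; Lemma 4.20 of \cite{H2}.)
The ECH index $I(C)$ depends only on the relative homology class and is additive
under concatenation. If $C$ has positive ends at $\alpha$, then
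\[
I(C)-\ind C=2\delta(C)+\bigl(CZ^I_\tau(\alpha)-CZ^{ind}_\tau(C)-w_\tau(C)\bigr).
\]
Here $\delta\ge0$ counts singularities and $w_\tau$ is the writhe at the closed
end. The bracket is nonnegative, and it vanishes only if the partition conditions
hold.

\item\label{F5}
(Gluing: Theorem 1.13 and Section 7 of \cite[I]{HT1}; see Section 2.5 of
\cite{HT2} for the point constraint and Section 6.5 of \cite{CGH} for a level
with boundary.)
Let $\mathcal C$ be a current from a generator $\ba$ to an anchored orbit set
$\ba'$, either with $I=1$, or with $I=2$ and passing through $p$. Let $C$ be a
regular closed-open curve starting at $\ba'$, either with $\ind=I=0$, or with
$\ind=I=1$ and passing through $p$. Assume that at most one of the two is
constrained, and that $J$ is generic. Count the ends of the one-dimensional
moduli space that converge to $(\mathcal C,C)$, allowing connectors of index zero
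in between. This count is odd exactly when $\ba'$ is a generator.
\end{enumerate}

In \cite{CGH} the boundary condition comes from arcs rather than circles. This
does not affect either statement. The formula in \ref{F4} is the relative
adjunction formula, and the bracket involves only the closed end. The analysis in
\ref{F5} takes place in the neck, and it uses only the regularity of $C$ and its
asymptotics at the closed end.

A braid with $m$ strands and $n$ components has writhe congruent to $m-n$ modulo
$2$, and elliptic orbits have odd Conley--Zehnder index. So \ref{F4} also gives
\begin{equation}\label{parity}
\ind C\equiv I(C)\pmod 2\qquad\text{if $C$ starts at a generator.}
\end{equation}

\begin{lemma}\label{regular}
Every closed-open curve is regular. A curve from $\ba$ to $\bb$ has
$I=\gr\ba-\gr\bb$.
\end{lemma}
\begin{proof}
The components are simple. So a generic choice of $j_\zeta$ makes every component
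regular, unless it is a leaf (as in Lemma 9.12 of \cite{H1}). A component that is
a leaf comes from an orbit of period at most $d$ meeting $\La$. It is therefore
one of the sections $S\times\{y_i\}$.

This section has index zero. To see this, cap its closed end with the constant
plane at the maximum $y_i$ of $f$, which has index zero. The result is the
constant half-plane with a negative end at the maximum of $f|_{\Lambda_i}$, which
also has index zero.

Let $\xi$ lie in the kernel of its normal operator, and let $\nabla$ be the flat
symplectic connection given by the linearized flow. The boundary condition is
parallel and Lagrangian, and $\xi$ decays at the ends. Stokes' theorem gives
$\int_S|\nabla\xi|^2=2\int_S\omega(\nabla_s\xi,\nabla_t\xi)\,ds\,dt=0$. Thus
$\xi=0$, and the section is regular.

By \ref{F4} the constant curve has $I=0$. Any class from $\ba$ to $\bb$ is the
concatenation of an anchor of $\ba$, the constant curve, and the reversed anchor
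of $\bb$. Additivity gives the formula for $I$.
\end{proof}

\subsection{Moduli spaces and the chain map}

For generators $\ba$ and $\bb$, let $\M(\ba,\bb)$ be the space of closed-open
curves from $\ba$ to $\bb$. Let $\M_p(\ba,\bb)$ be the space of such curves with
a marked point that $\pi_Y$ maps to $p$. We take $p$ generic and outside the
fiber $t=0$. The constraint then lowers the dimension by one.

\begin{lemma}\label{compact}
The spaces $\M$ with $I=0$ and $\M_p$ with $I=1$ are finite. The spaces $\M$ with
$I=1$ and $\M_p$ with $I=2$ are one-manifolds. At their ends a curve breaks into
a closed-open curve $C$ and one other piece $C'$. This piece is either a curve
over the strip, or a current above $C$ with connectors of index zero allowed in
between. The possibilities are:
\begin{itemize}
\item for $\M$: $I(C)=0$ and $I(C')=1$;
\item for $\M_p$: $I(C)=I(C')=1$ with the marked point on $C$, or $I(C)=0$ and
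$I(C')=2$ with the marked point on $C'$.
\end{itemize}
\end{lemma}
\begin{proof}
By \ref{F4}, \eqref{parity} and Lemma \ref{regular}, the curves in these four
spaces have $\ind=I$ and satisfy the partition conditions. The spaces are
therefore manifolds of the stated dimensions. The energy is determined by $\ba$
and $\bb$, and the Fredholm index formula bounds the Euler characteristic. So any
sequence has a subsequence that converges to a holomorphic building
\cite{BEHWZ}. It has levels over the cylinder, a middle level over $S$, and
levels over the strip.

By the open mapping theorem, each component either covers its base or lies in a
fiber. Delete the components in fibers. The remaining boundary still covers the
boundary of the base once on each $\Lambda_i$. So each level becomes a current or
a curve as in Section \ref{curves}, and it has $I\ge0$.

A deleted nonconstant component has class $\sum c_j[B_j]\neq0$ with $c_j\ge0$, so
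it uses at least $2$ of the total index. Over an interior point it uses at least
$2(k+1)\ge4$, which is impossible. Over a boundary point it misses $p$. Hence in
the marked case some remaining level passes through $p$. That level has $I\ge1$
if it is the middle level, and $I\ge2$ otherwise. In every case at most one unit
of index is left. So no nonconstant component was deleted. Moreover, either the
middle level carries all of $I$, or $I$ is distributed as in the statement.

In each of these cases the middle level has $\ind=I$, by the marked point
constraint or by \eqref{parity}. So does the nontrivial part of $C'$. These
pieces exhaust the Fredholm index. Hence the connectors have index zero, and
there are no nodes or constant components. By \ref{F1}, the top level is not a
branched connector. In particular, if the middle level carries all of $I$, then
the limit is unbroken.
\end{proof}

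Define maps $\PFC(H)\to\tCF(H)$ by
\[
\Phi_H\ba=\sum_{\gr\bb=\gr\ba}\#\M(\ba,\bb)\,\bb,\qquad
K\ba=\sum_{\gr\bb=\gr\ba-1}\#\M_p(\ba,\bb)\,\bb .
\]
These sums are finite. Indeed, Lemma \ref{barrier} bounds from above the
coefficient of each $[B_j]$ in the anchor of $\bb$, and the degree fixes the sum
of these coefficients.

\begin{prop}\label{chain}
The map $\Phi_H$ is a chain map class by class. It commutes with $q$, it does not
increase the functional \eqref{action}, and
$\Phi_HU+U\Phi_H=\partial K+K\partial$.
\end{prop}
\begin{proof}
Count the ends of the one-manifolds in Lemma \ref{compact}, one relative homology
class at a time. At the open end we use ordinary gluing (Appendix A of \cite{L}),
and at the closed end we use \ref{F5}. The spaces $\M$ give
$\partial\Phi_H=\Phi_H\partial$, and the spaces $\M_p$ give the formula involving
$U$.

To meet the genericity hypothesis of \ref{F5}, we first perturb $J$ slightly on a
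compact set, keeping the projection to $S$ holomorphic. Lemma \ref{compact} still
holds. A given matrix coefficient of either identity involves only finitely many
compact regular zero-dimensional spaces, so the perturbation does not change it.

Commutation with $q$ is clear. Finally, a curve $C$ from $\ba$ to $\bb$ satisfies
$\mathcal A_H(\ba)-\mathcal A_H(\bb)=\int_C\pi_Y^*\omega_H\ge0$.
\end{proof}

\subsection{The module structure}

Let $\ell$ be a loop in the fiber $t=1/2$ that misses the orbits and chords under
consideration. On either kind of complex write $\partial=\sum_V\partial_V$, where
$V$ runs over relative homology classes in $Y$, not taken modulo tori. Put
\[
A_\ell=\sum_V(\ell\cdot V)\,\partial_V .
\]

\begin{lemma}\label{module}
The operator $A_\ell$ is a chain map. On homology it commutes with
$\mathfrak I_{H,G}$, and for pinned Hamiltonians it commutes with
$\mathbb I_{H,G}$ and $\Phi_H$.
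\end{lemma}
\begin{proof}
Let $\phi=\sum\phi_V$ be a chain map class by class. This means that
\[
\sum_{V+V'=V''}(\partial_{V'}\phi_V+\phi_{V'}\partial_V)=0
\quad\text{for every }V''.
\]
Multiply by $\ell\cdot V''=\ell\cdot V+\ell\cdot V'$ and sum over $V''$. With
$\phi'=\sum(\ell\cdot V)\phi_V$, we get
$A_\ell\phi+\phi A_\ell=\partial\phi'+\phi'\partial$. The same computation,
applied to $\partial^2=0$, gives $A_\ell\partial=\partial A_\ell$.
\end{proof}

Composing $\Phi_H$ with the quotient map $\tCF(H)\to CF(H)$, we obtain a
homomorphism
\[
\CO_H=\mathbf j_H\circ(\Phi_H)_*\circ\mathfrak j_H^{-1}:
\PFH(\Sigma,d)\to HF(\Sym^d\La).
\]
It commutes with $q^{\pm1}$, $U$ and all the $A_\ell$.

\section{Computations}

\subsection{PFH of a small Morse function}

Let $F$ be a sufficiently small multiple of a Morse function, with
$d\max|F|<1/4$. Take $j_t$ close to a constant structure whose metric is
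Morse--Smale. The orbits of period at most $d$ are constant, and those at a
critical point $x$ have $CZ=\ind x-1$. The generators of $\PFC(F)$ are the
$q^m\alpha$, where $\alpha=x_1\cdots x_d$ is a monomial in the critical points
with no repeated saddle. The anchor of $\alpha$ is $S^1$ times a union of paths.
We have
\begin{equation}\label{grading}
\gr(q^m\alpha)=\sum_i(\ind x_i-2)-2(k+1)m,\qquad
\mathcal A_F(q^m\alpha)=\sum_iF(x_i)-m .
\end{equation}
Let $C^+$ be the span of the generators with $m\ge0$. The operators $\partial$,
$U$ and $A_\ell$ preserve $C^+$, since they do not increase the action.

\begin{lemma}\label{morse}
Let $D$ be $\partial$, $U$ or $A_\ell$, and let $D_1$ be the corresponding
operator on the Hamiltonian Floer complex of $F$ on $\Sigma$. Then
\[
D\alpha\equiv\sum_x(D_1x)\cdot\alpha/x\pmod{qC^+},
\]
where $x$ runs over the distinct factors of $\alpha$, and monomials with a
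repeated saddle are omitted.
\end{lemma}
\begin{proof}
Let $C$ be the nontrivial component of a current that contributes modulo $q$. It
has $c_\tau=Q_\tau=0$. By the partition conditions, an end of multiplicity $r>1$
is either the only positive end at some minimum or the only negative end at some
maximum. Such an end contributes $-r$ to $I(C)$ and $-1$ to the Conley--Zehnder
term of $\ind C$. A simple end contributes equally to both. So $\ind C=I(C)$
becomes
\[
\chi(C)=\sum_{\text{ends}}(r-1)\ge0 .
\]
Since $C$ is connected and has both positive and negative ends, it is a cylinder
with simple ends. In other words, it is the graph of a Floer trajectory.
Conversely, by \eqref{grading}, adding trivial cylinders to such a graph does not
change its ECH index.
\end{proof}

Modulo $q$, the Floer complex of $F$ is its Morse complex. On its homology, $U$
and $A_\ell$ act by intersection with a point and with $\ell$ \cite{F,PSS}. Let
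$\mathfrak c_F$ be the sum of all monomials of length $d$ in the local maxima of
$F$.

\begin{prop}\label{cyclic}
The chain $\mathfrak c_F$ is the only nonzero cycle of degree zero in $C^+$. Its
class $\mathfrak e\in\PFH(\Sigma,d)$ is nonzero and independent of $F$. It
generates $\PFH(\Sigma,d)$ under $q^{\pm1}$, $U$ and the $A_\ell$.
\end{prop}
\begin{proof}
By \eqref{grading}, a chain of degree zero in $C^+$ is a combination
$\sum c_\alpha\alpha$ of monomials in the maxima, and its boundary has no terms
in $qC^+$. By Lemma \ref{morse}, it is a cycle exactly when
$\sum_xc_{x\beta}\,x$ is a Morse cycle for every monomial $\beta$ of length $d-1$
in the maxima. This says that $c_{x\beta}$ does not depend on the maximum $x$,
that is, that all the $c_\alpha$ are equal.

Now let $F$ be perfect, with maximum $e_+$, minimum $e_-$ and saddles
$h_1,\dots,h_{2g}$. Choose a loop $\ell_i$ in the homology class of $h_i$. Modulo
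$qC^+$, Lemma \ref{morse} gives
\[
U(e_+\beta)\equiv e_-\beta,\qquad
A_{\ell_i}(e_+\beta)\equiv h_i\beta+(\text{monomials divisible by }e_-).
\]
So every monomial other than $e_+^d$ lies in
$UC^++\sum_iA_{\ell_i}C^++qC^+$. These operators lower the degree. By downward
induction on the degree, $e_+^d$ generates $C^+$ under them. They are chain maps
and $e_+^d$ is a cycle, so $\partial=0$. Hence $[e_+^d]$ is nonzero and generates
the homology.

Finally let $F'$ be another small Morse function. By the action estimate in
\ref{F2}, the chain $\psi(e_+^d)$ lies in the subcomplex $C^+$ of $\PFC(F')$. It
is a nonzero cycle of degree zero, so it equals $\mathfrak c_{F'}$.
\end{proof}

\subsection{The units and the filtration}

\begin{lemma}\label{units}
For the pinned Morse function $f$, the following hold.
\begin{enumerate}
\item The only nonzero cycle of degree zero in $\N\subset\PFC(f)$ is
$\mathfrak c_f$.
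\item The degree zero part of $\N\subset\tCF(f)$ is spanned by $\by$, and the
image of $\by$ in $CF(f)$ represents $\mathbf 1_{\La}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The radial half-cylinder $w=re^{-2\pi s/N}$ has its positive end at $y_i$. It
is holomorphic for the standard complex structure on the disk, and it meets the
leaf of $\gamma_{y_i}$ once. So if $Z$ is the anchor of a monomial $\alpha$, then
$\gamma_{y_i}\cdot Z$ is the exponent of $y_i$ in $\alpha$ minus one. Summing
over $i$ gives $n_0(\alpha)\le0$. In the same way, $|n_j(\alpha)|$ is the
exponent of $z_j$ for $j\ge1$. As the $z_j$ are minima, it follows that
$\mathfrak c_f\in\N$. Also $n_1(q^m\alpha)\ge-d-Nm>0$ when $m<0$, so
$\N\subset C^+$. Now apply Proposition \ref{cyclic}.

(2) For large $N$, the chords of $f$ correspond to the critical points of
$f|_{\La}$. Let $\bx$ contain $r$ minima, and let $Z_{\bx}$ be its anchor near
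$S^1\times\La$. The generator $(\bx,Z_{\bx}+\sum c_j[B_j])$ has degree
$-r+2\sum c_j$, and $n_j=Nc_j$ for $j\ge1$. If it lies in $\N$ and has degree
zero, then $r$ and all the $c_j$ vanish.

The unit has the degree of the maximum $\by$, and its spectral invariant at $f$
is $O(1/N)$ by \eqref{lip}. Every generator of $CF(f)$ of degree zero other than
$\by$ has $\sum c_j\ge1$, and so has action at least $\lambda-O(1/N)$. Hence
$\by$ represents the unit.
\end{proof}

\subsection{Proof of the non-vanishing}

\begin{prop}\label{unit}
For every pinned $H$ we have $\CO_H(\mathfrak e)=\mathbf 1_{\La}$.
\end{prop}
\begin{proof}
Let $\psi:\PFC(f)\to\PFC(H)$ and $\psi':\PFC(H)\to\PFC(f)$ be the chain maps of
\ref{F2}. We apply \eqref{key} to these maps, to $\Phi_H$, and to the
differential of $\tCF(H)$.

\textbf{Step 1.} The cycle $\xi=\psi\mathfrak c_f$ lies in $\N$ and represents
$\mathfrak e$. The same is then true of $\psi'\xi$. Since $\mathfrak e\ne0$,
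Lemma \ref{units} gives $\psi'\xi=\mathfrak c_f$. Therefore
\[
1=\epsilon(\mathfrak c_f)=\epsilon(\psi'\by)\,\epsilon(\xi),
\]
and so $\epsilon(\xi)=1$.

\textbf{Step 2.} By Lemma \ref{barrier}, the space $\M(\by,\by)$ consists of the
constant curve alone. It is regular by Lemma \ref{regular}. Hence
$\epsilon(\Phi_H\by)=1$. So $\Phi_H\xi$ is a cycle in $\N$ with
$\epsilon(\Phi_H\xi)=1$.

\textbf{Step 3.} For reasons of degree, $\epsilon(\partial\by)=0$. So $\epsilon$
vanishes on $\partial\N$, and $\Phi_H\xi$ is nonzero in the homology of the
subcomplex $\N\subset\tCF(H)$.

\textbf{Step 4.} Let $H_s$ interpolate between $f$ and $H$. The points $w$ where
$\gamma_v$ crosses the fiber $t=0$ lie off $\La$ and are permuted by every
$\varphi_{H_s}$. So the isotopy $\varphi_{H_s}(\La)$ misses them. The
intersection number of a strip with $\gamma_v$ is the sum of its multiplicities
$n_w$ at these points. By \ref{F3}, the continuation map $\tCF(H)\to\tCF(f)$
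therefore restricts to a homotopy equivalence of the subcomplexes $\N$. It takes
$\Phi_H\xi$ to a nonzero element of $\N$ of degree zero. By Lemma \ref{units},
this element is $\by$, which represents the unit.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $H$ and $G$ be pinned. The maps $\CO_H$ and $\CO_G$ commute with $q^{\pm1}$,
$U$ and the $A_\ell$. They agree on $\mathfrak e$ by Proposition \ref{unit}, so
they are equal by Proposition \ref{cyclic}. Call this common map $\CO(\La)$. For
any nondegenerate $H$, put
\[
\CO(\La,H)=\mathbf j_H^{-1}\circ\CO(\La)\circ\mathfrak j_H .
\]
The invariance and non-vanishing statements follow.

Suppose that $\eta=0$ and $\CO(\La)(\sigma)=a\ne0$. The action on $CF(H)$ is then
given by \eqref{action}. If $H$ is pinned, $\CO(\La,H)$ is induced by $\Phi_H$,
which does not increase the action. A cycle of action less than $L$ representing
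$\sigma$ is thus sent to a cycle of action less than $L$ representing $a$. Hence
\[
c^{link}_{\La}(H,a)\le c^{pfh}_d(H,\sigma)
\]
for pinned $H$. By Lemma \ref{dense} and \eqref{lip}, the inequality holds for
every $H$.
\end{proof}

\begin{remark}
The proof characterizes $\CO(\La)$ as the only homomorphism that commutes with
$q$, $U$ and the $A_\ell$ and takes $\mathfrak e$ to $\mathbf 1_{\La}$. In
particular, it does not depend on $f$ or on the almost complex structures.
\end{remark}

\end{document}
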